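\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\V}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\diag}{diag}

\title[Asymmetric Kanade--Russell identities with parameters]{The asymmetric Kanade--Russell identities with free parameters, and an analogue modulo 16}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the two asymmetric Kanade--Russell identities modulo $9$ are limiting cases of product formulas with two free parameters besides $q$. These formulas count partitions whose Ferrers diagrams carry a $3\times3$ periodic weight. Their proof is elementary and rests on a hidden symmetry of order three. A symmetry of order four gives, in the same way, the new asymmetric identity
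\[
\sum_{m,n\ge0}\frac{(-1)^nq^{m^2+4mn+2n^2+2m+3n}(-q;q^2)_m(q^2;q^4)_n}{(q^2;q^2)_m(q^4;q^4)_n}
=\frac1{(q^3;q^4)_\infty(q^4,q^8;q^{16})_\infty}.
\]

\smallskip\noindent\textbf{Keywords}. Rogers--Ramanujan type identity, Kanade--Russell identities, asymmetry, weighted partitions, $q$-commuting operators.

\smallskip\noindent\textbf{2020MSC}. 11P84, 05A17, 33D15.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<|q|<1$. For $n\in\{0,1,\dots,\infty\}$ write $(A;q)_n:=\prod_{0\le j<n}(1-Aq^j)$, and let $(A_1,\dots,A_r;q)_n$ be the product of the symbols $(A_i;q)_n$. In the Rogers--Ramanujan identities
\[
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty},
\]
the residues on the product side come in pairs $\pm r$, so the products are quotients of theta functions. Following S.~Chern \cite{Che}, we call an identity \emph{asymmetric} when this pairing fails.

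The usual explanation of an asymmetric identity is a free parameter. The little G\"ollnitz identities, for example, are cases of Lebesgue's one-parameter sum. Chern's proof of the Andrews--Uncu Conjecture likewise depends on inserting a parameter into an asymmetric sum with bases $q^3$ and $q^9$, after which a first-order recurrence produces the product. He asked for further identities of this unexpected kind.

The most prominent examples for which no such explanation has been available involve the series
\[
S(i,j):=\sum_{m,n\ge0}\frac{q^{m^2+3mn+3n^2+im+jn}}{(q;q)_m(q^3;q^3)_n}.
\]
They read
\begin{align}
S(1,2)&=\frac1{(q^2,q^3,q^5,q^8;q^9)_\infty},\label{eq:KR4}\\
S(1,4)+qS(2,4)&=\frac1{(q,q^4,q^6,q^7;q^9)_\infty}.\label{eq:KR5}
\end{align}
Together with three symmetric companions, they were conjectured as partition identities by S.~Kanade and M.~C.~Russell \cite{KR} and by Russell \cite{Rus}. The sum sides are due to K.~Kur\c{s}ung\"oz \cite{Kur} and to A.~K.~Uncu and W.~Zudilin \cite{UZ}. The conjectures stayed open until 2026, when E.~X.~W.~Xia \cite{Xia} proved all five by means of divided differences, residue sums and algebraic certificates. Y.~Mizuno \cite{Miz} independently proved the symmetric three. The product evaluations in both papers are identities in the single variable $q$.

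Our first aim is to show that each of \eqref{eq:KR4} and \eqref{eq:KR5} belongs to a family with \emph{two} further free parameters. Fill the cells of the Ferrers diagram of a partition $\lambda$, starting in the top left corner, by repeating the block
\begin{equation}\label{eq:block}
\begin{array}{|c|c|c|}\hline a&b&a\\\hline c&b&b\\\hline c&c&a\\\hline\end{array}
\end{equation}
in both directions. Let $w(\lambda)$ be the product of the entries. This is a $3\times3$ relative of the $2\times2$ weight of C.~Boulet \cite{Bou}. Let $W_\ell$ be the sum of $w(\lambda)$ over partitions with at most $\ell$ parts, and $W'_\ell$ the sum over partitions with all parts at most $\ell$. Finally, put
\[
[z]_k:=1+z+\dots+z^{k-1},\qquad
\Omega_k(z_1,\dots,z_r):=\prod_{i=1}^r\prod_{n\ge0}[z_iq^{kn}]_k .
\]
The subscript is omitted when $k=3$. The right sides of \eqref{eq:KR4} and \eqref{eq:KR5} are $\Omega(q^2,q^3)$ and $\Omega(q,q^3)$.

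\begin{theorem}\label{th:I}
Let $0<|a|,|b|,|c|<1$ and $q=abc$. Then
\begin{equation}\label{eq:I}
\sum_{m\ge0}(ab;q^3)_m(ab)^m\,W_{3m}
=\frac{\Omega(q^2,q^3,qa,q^2b,ab,qab)}{(a^2b,qab^2,q^2/b,q^3/a;q^3)_\infty}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:II}
Under the same assumptions,
\begin{multline}\label{eq:II}
1+\sum_{m\ge1}\frac{(q^2c;q^3)_{m-1}}{(ab)^m}\Big((1-cq^{3m-1})W'_{3m}-W'_{3m-1}\Big)\\
=\frac{\Omega(q,q^3,ac,qbc,qc,q^2c)}{(ac^2,qbc^2,a,qb;q^3)_\infty}.
\end{multline}
\end{theorem}

Fix $q$, multiply \eqref{eq:I} by $(q^2/b,q^3/a;q^3)_\infty$, and continue analytically to $a=b=0$. We shall see that the result is \eqref{eq:KR4}. Similarly, \eqref{eq:II} multiplied by $(a,qb;q^3)_\infty$ becomes \eqref{eq:KR5} at $a=b=\infty$. Neither identity is assumed in the proofs. The only summation that we quote is the $q$-binomial theorem \cite[(1.3.2)]{GR},
\begin{equation}\label{eq:qbin}
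\sum_{n\ge0}\frac{(A;q)_n}{(q;q)_n}z^n=\frac{(Az;q)_\infty}{(z;q)_\infty}\qquad(|z|<1).
\end{equation}

Taking instead $a=b=c$, and renaming this variable $q$, we obtain two asymmetric single sums of the kind sought in \cite{Che}.

\begin{corollary}
We have
\[
\sum_{m\ge0}\frac{q^{2m}(q^2;q^9)_m}{(q;q)_{3m}}
=\frac1{(q^2,q^4,q^5,q^5,q^6,q^7,q^8;q^9)_\infty(q^3,q^9,q^{24};q^{27})_\infty}
\]
and
\begin{multline*}
1+\sum_{m\ge1}\frac{q^m(1-q^{6m-2})(q^7;q^9)_{m-1}}{(q;q)_{3m}}\\
=\frac1{(q,q^2,q^3,q^4,q^4,q^5,q^7;q^9)_\infty(q^3,q^{18},q^{24};q^{27})_\infty}.
\end{multline*}
\end{corollary}

Behind these results is a cyclic symmetry of order three, which appears once the recurrences for the weighted partitions are written with $q$-commuting operators. Our second aim is to run the same argument with a symmetry of order four. This leads to a counterpart of \eqref{eq:KR4} in which $\Omega_3(q^2,q^3)$ is replaced by $\Omega_4(q^3,q^4)$.

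\begin{theorem}\label{th:III}
We have
\begin{multline}\label{eq:III}
\sum_{m,n\ge0}\frac{(-1)^nq^{m^2+4mn+2n^2+2m+3n}(-q;q^2)_m(q^2;q^4)_n}{(q^2;q^2)_m(q^4;q^4)_n}\\
=\frac1{(q^3,q^4,q^7,q^8,q^{11},q^{15};q^{16})_\infty}.
\end{multline}
\end{theorem}

This identity also has an extension with a free parameter; see \eqref{eq:Phi3} and \eqref{eq:prod3}.

\section{Cyclic operators and weighted partitions}

From now on $q$ is fixed, $k\in\{3,4\}$, and
\[
p:=q^k,\qquad Q:=q^{k-2},\qquad \omega:=e^{2\pi i/3}.
\]
The free parameters are called \emph{generic} if they are algebraically independent over $\mathbb Q(q)$. Generic values are dense. We write $u\propto v$ if $u$ is a nonzero multiple of $v$ by a factor independent of the variable $x$.

\subsection{The operators}

For $t\ne0$, let $\V_t$ be a copy of the space of meromorphic functions of $x\in\mathbb C$. Define operators $X_i:\V_t\to\V_{t/Q}$, with $i$ taken modulo $k$, by
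\[
X_0u=-\frac tQ\,u(px/Q),\qquad X_1u=u(x/Q),\qquad X_2u=-x\,u(x/Q),
\]
and, when $k=4$, by $X_3u=tx\,u(px/Q)$. Direct substitution gives
\begin{equation}\label{eq:comm}
X_{i+1}X_i=QX_iX_{i+1}\qquad\text{for all }i.
\end{equation}
It also shows that the operator
\[
D:=X_iX_{i+1}X_{i+2}\quad(k=3),\qquad D:=X_iX_{i+2}\quad(k=4)
\]
is independent of $i$ and satisfies $Du\propto xu$. In particular, $D$ commutes with every $X_i$. We put $\sigma:=\sum_iX_i$.

Let $\kappa_n:=1/(p;p)_n$ if $k=3$, and $\kappa_n:=(q^2;p)_n/(p;p)_n$ if $k=4$. If $|t|<1$ and $u$ has no pole at $0,1,p,p^2,\dots$, define
\[
\phi_t(u):=\sum_{n\ge0}\kappa_nt^nu(p^n).
\]
Then $\phi_t(xu)=\phi_{pt}(u)$. If $k=3$ and $u=\sum u_mx^m$ is holomorphic on the closed unit disc, then \eqref{eq:qbin} gives
\begin{equation}\label{eq:phi-coeff}
\phi_t(u)=\sum_{m\ge0}\frac{u_m}{(tp^m;p)_\infty}.
\end{equation}

\begin{lemma}\label{le:tel}
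If $|t|<1$ and $u\in\V_{Qt}$ has no pole in $\{0\}\cup q^{\mathbb Z}$, then $\phi_t(\sigma u)=0$.
\end{lemma}

\begin{proof}
Put $s_n=\kappa_n(1-p^n)t^nu(p^n/Q)$. The $n$th term of $\phi_t(\sigma u)$ is $s_n-s_{n+1}$. Moreover, $s_0=0$ and $s_n\to0$.
\end{proof}

\begin{lemma}\label{le:matrix}
Let $N(x)$ be a matrix polynomial whose coefficients are holomorphic in some parameters. Suppose that $N(0)$ is lower triangular with diagonal $1,\rho_1,\rho_2,\dots$, where $\rho_jp^m\ne1$ for $m\ge0$. Then $\by(x)=N(x)\by(px)$ has a unique power series solution whose first entry has constant term $1$. This solution is jointly holomorphic in $x\in\mathbb C$ and the parameters. If no $\rho_j$ lies in $p^{\mathbb Z}$, every meromorphic solution is a constant multiple of it.
\end{lemma}

\begin{proof}
The constant term $\by_0$ is the normalized eigenvector of $N(0)$ for the simple eigenvalue $1$. For $m\ge1$ the matrix $I-p^mN(0)$ is invertible, so the coefficient $\by_m$ is determined recursively. Locally uniformly in the parameters, the recursion gives
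\[
\|\by_m\|\le C|p|^m\max_{1\le j\le\deg N}\|\by_{m-j}\|,
\]
which proves convergence. Under the last assumption $I-p^mN(0)$ is invertible for $m<0$ too, so a solution has no pole at $0$.
\end{proof}

\subsection{Periodic weights}\label{ss:weights}

Let $k=3$. Let $(w_{ij})$ be the periodic extension of \eqref{eq:block} or of its transpose. Put
\[
R_i(j):=w_{i1}\cdots w_{ij},\qquad r_i:=R_i(3),\qquad
F_{\ell,j}:=\sum_{\lambda_1\ge\dots\ge\lambda_\ell\ge j}\ \prod_{i=1}^\ell R_i(\lambda_i),
\]
so that $r_1r_2r_3=p$ and $F_{0,j}=1$. Separating the terms with $\lambda_\ell=j$, and deleting three columns, we get respectively
\begin{equation}\label{eq:F}
F_{\ell,j}=F_{\ell,j+1}+R_\ell(j)F_{\ell-1,j},\qquad F_{\ell,j+3}=r_1\cdots r_\ell F_{\ell,j}.
\end{equation}
Hence the $F_{\ell,j}$ are rational functions of $a,b,c$, and we use them as such. For a constant $z$, let $A_j,B_j,C_j$ be the series $\sum_{m\ge0}F_{3m+r,j}(zx)^m$ with $r=0,1,2$. By \eqref{eq:F},
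\begin{equation}\label{eq:nine}
\begin{aligned}
(\mathrm A_j)\qquad A_j&=A_{j+1}+R_3(j)\,zxC_j,\\
(\mathrm B_j)\qquad B_j&=B_{j+1}+R_1(j)A_j,\\
(\mathrm C_j)\qquad C_j&=C_{j+1}+R_2(j)B_j.
\end{aligned}
\end{equation}
For $j=0,1,2$ these are nine equations in nine unknowns, because
\[
A_3(x)=A_0(px),\qquad B_3(x)=r_1B_0(px),\qquad C_3(x)=r_1r_2C_0(px).
\]
Put $z_j:=zR_1(j)R_2(j)R_3(j)$, $\Delta_j:=\diag(1,w_{1j},w_{1j}w_{2j})$ and
\[
\bv_j:=\begin{pmatrix}A_j\\B_j/R_1(j)\\C_j/(R_1(j)R_2(j))\end{pmatrix},\qquad
E(x):=\begin{pmatrix}1&x&x\\1&1&x\\1&1&1\end{pmatrix}.
\]
Then \eqref{eq:nine} is equivalent to
\begin{equation}\label{eq:transfer}
(1-z_jx)\bv_j=E(z_jx)\Delta_{j+1}\bv_{j+1},\qquad \bv_{j+3}(x)=\bv_j(px).
\end{equation}
We may therefore apply Lemma \ref{le:matrix}, with $\rho_1=r_1$ and $\rho_2=r_1r_2$, to the vector $(z_jx,z_{j+1}x,z_{j+2}x;p)_\infty\bv_j$. It shows that this vector is entire. For generic $a,b$, it also shows that the meromorphic solution of \eqref{eq:nine} is unique up to a constant factor. We call the one defined above the \emph{standard solution}.

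Each of the next three sections has the same plan. We write the equations in cyclic form and find two transformations of their solutions, a \emph{shift} and a \emph{reflection}. These give a first-order recurrence in the parameters, which determines the sum up to a function of $q$. That function is then found by taking $c$ to be a root of unity. For $k=3$ we use the map
\[
\tau(a,b,c):=(b,qa,c/q),
\]
and indicate the dependence on $\ba=(a,b,c)$ by a subscript when necessary.

\section{The first family}

Here $k=3$, the weights are \eqref{eq:block}, and $z=ab$. Thus
\[
(z_0,z_1,z_2)=(ab,\,q^2/b,\,q^3/a),\qquad r_1=a^2b,\qquad r_1r_2=qab^2.
\]

\subsection{The cyclic system}

Let $a,b$ be generic. Regard $A_j,B_j,C_j$ as elements of $\V_{ab}$, and put
\begin{gather*}
f=A_0,\qquad f'=X_1(qxC_1),\qquad f''=X_1^2(qxB_2),\\
(U_0,U_1,U_2)=X_1(qxC_2,\ A_1,\ -qxB_0),\\
(V_0,V_1,V_2)=X_1(-A_2/c,\ abxC_0,\ qxB_1).
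\end{gather*}
Primes never denote derivatives. The equations \eqref{eq:nine} become
\begin{equation}\label{eq:sysI}
X_if=U_i+V_i,\qquad f'=U_{i+1}+cV_i,\qquad f''=X_iV_{i+1}+\frac aqX_{i+1}U_i.
\end{equation}
Indeed, for $i=0,1,2$ the first relation is $(\mathrm A_2),(\mathrm A_0),(\mathrm B_0)$, the second is $(\mathrm A_1),(\mathrm C_0),(\mathrm C_1)$, and the third is $(\mathrm C_2),(\mathrm B_1),(\mathrm B_2)$. The first two relations imply
\begin{equation}\label{eq:XfI}
X_if=f'+V_i-cV_{i-1}.
\end{equation}

\begin{lemma}\label{le:I}
Take any solution of \eqref{eq:sysI}, with $f$ in any of the spaces $\V_t$.
\begin{enumerate}
\item[(i)] \textup{(Shift.)} For the parameters $(c,a,b)$ there is a solution in which $(f,f',f'')$ is replaced by $(f',\,qf''/a,\,cDf)$.
\item[(ii)] \textup{(Reflection.)} Put $\tilde c=b/q$ and $\mu=c(\tilde c-c)/[c]$. For the parameters $(a,qc,\tilde c)$ there is a solution with $\tilde f\propto f$, $\tilde f''=f''$ and
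\begin{equation}\label{eq:key}
(1-c)\tilde f'-(1-\tilde c)f'=\mu\,\sigma f.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\hat U_i=X_iU_{i-1}$ and $\hat V_i=cX_iV_{i+1}$. By \eqref{eq:sysI} and \eqref{eq:comm},
\begin{gather*}
\hat U_i+\hat V_i=X_if',\qquad \hat U_{i+1}+b\hat V_i=qf''/a,\\
X_i\hat V_{i+1}+\frac cqX_{i+1}\hat U_i=cX_iX_{i+1}(V_{i+2}+U_{i+2})=cDf.
\end{gather*}

(ii) Put $\tilde U_i=U_i+\mu X_if$, $\tilde V_i=V_i-a\mu X_if$ and
\[
\tilde f=(1+(1-a)\mu)f=\frac{[ac]}{a[c]}f.
\]
The first relation of \eqref{eq:sysI} is clear, and the third follows from \eqref{eq:comm}. Since $a\tilde c=1/c$, equation \eqref{eq:XfI} gives
\begin{align*}
\tilde U_{i+1}+\tilde c\,\tilde V_i&=f'+(\tilde c-c)V_i+\mu X_{i+1}f-\frac\mu cX_if\\
&=\Big(1+\mu-\frac\mu c\Big)f'+\mu(V_0+V_1+V_2).
\end{align*}
This is independent of $i$, and we call it $\tilde f'$. Summing \eqref{eq:XfI} over $i$ gives $\sigma f=3f'+(1-c)\sum V_i$. Eliminating $\sum V_i$ yields \eqref{eq:key}.
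\end{proof}

\subsection{A first-order recurrence}

Apply the reflection and then the shift to the standard solution. We obtain a nonzero solution for the parameters $(b/q,a,qc)=\tau^{-1}\ba$, whose first member lies in $\V_{ab/q}$. By uniqueness it is a multiple of the standard solution for $\tau^{-1}\ba$. Hence
\[
\tilde f'_\ba\propto f_{\tau^{-1}\ba},\qquad f''_\ba\propto f'_{\tau^{-1}\ba},\qquad xf_\ba\propto f''_{\tau^{-1}\ba}.
\]
The last two relations give $f'_\ba\propto xf_{\tau^2\ba}$. Since $f(0)=1$ and $f'=xC_1(x/q)$, the factor is $F_{2,1}$, and \eqref{eq:F} gives
\[
F_{2,1}=\frac{ac\,[b]\,[ab]}{(1-a^2b)(1-qab^2)}.
\]
Now write \eqref{eq:key} at $\tau\ba$, where $\tilde c=a$ and $\mu=-(1-a^2b)/[ab]$. Divide by $\mu$, and find the coefficient of $f_\ba$ by setting $x=0$. The result is
\begin{equation}\label{eq:recI}
(1-ab)f_\ba-(1-1/a)\Lambda\,xf_{\tau^3\ba}=\sigma f_{\tau\ba},
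\end{equation}
where
\[
\Lambda=\frac{[qa]\,[ab]\,[qab]}{(1-a^2b)(1-qab^2)(1-q^3a^2b)}.
\]

For $|a|,|b|<1$ define
\[
\Phi(a,b):=(ab,q^2/b,q^3/a;p)_\infty\,\phi_{ab}(f_\ba).
\]
We apply $\phi_{ab}$ to \eqref{eq:recI}. The right side vanishes by Lemma \ref{le:tel}. Since $\tau^3\ba=(qb,q^2a,c/q^3)$, we obtain
\begin{equation}\label{eq:PhirecI}
\Phi(a,b)=\Lambda\,\Phi(qb,q^2a).
\end{equation}

\begin{lemma}\label{le:limI}
The function $\Phi$ extends holomorphically to the bidisc $|a|,|b|<1$, and $\Phi(0,0)=S(1,2)$.
\end{lemma}

\begin{proof}
Let $\by=(z_0x,z_1x,z_2x;p)_\infty\diag(1,1,b)\bv_0$, with first entry $y$. By \eqref{eq:transfer},
\[
\by(x)=
\begin{pmatrix}1&a^2bx&qax\\1&a&qax\\b&ab&q\end{pmatrix}
\begin{pmatrix}1&q^2x&q^2bx\\1&b&q^2bx\\1&b&b^2\end{pmatrix}
\begin{pmatrix}1&q^3x&q^3x\\1&a&q^3x\\1&a&a\end{pmatrix}\by(px).
\]
Lemma \ref{le:matrix} shows that $y$ is holomorphic for $(a,b)$ in the bidisc. So is
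\[
\Phi(a,b)=\sum_{n\ge0}\frac{(ab;p)_n}{(p;p)_n}\,y(p^n)\prod_{j=0}^{n-1}(b-q^{3j+2})(a-q^{3j+3}),
\]
since this series converges locally uniformly there. Put
\begin{equation}\label{eq:G}
G(x):=\sum_{m\ge0}\frac{q^{m^2}x^m}{(q;q)_m},\qquad G_j:=G(q^jx),
\end{equation}
so that $G_j=G_{j+1}+q^{j+1}xG_{j+2}$. At $a=b=0$ the three matrices, taken from right to left, act by
\[
(G_4,G_4,qG_5)\mapsto(G_2,G_3,G_4)\mapsto(G_1,G_2,G_2)\mapsto(G_1,G_1,qG_2).
\]
By uniqueness $y=G(qx)$ at this point. Therefore
\[
\Phi(0,0)=\sum_{n\ge0}\frac{q^{3n^2+2n}}{(p;p)_n}G(q^{3n+1})=S(1,2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:I}}

Iterating \eqref{eq:PhirecI} and using Lemma \ref{le:limI}, we get
\[
\Phi(a,b)=S(1,2)\,\frac{\Omega(qa,q^2b,ab,qab)}{(a^2b,qab^2;p)_\infty}.
\]
By continuity this holds throughout the bidisc. If in addition $|c|\le1$, then all $|z_j|<1$, so $f$ is holomorphic on the closed unit disc. Now \eqref{eq:phi-coeff} gives
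\begin{equation}\label{eq:almostI}
\sum_{m\ge0}(ab;p)_m(ab)^mW_{3m}=S(1,2)\,\frac{\Omega(qa,q^2b,ab,qab)}{(a^2b,qab^2,q^2/b,q^3/a;p)_\infty}.
\end{equation}

It remains to evaluate $S(1,2)$. Take $c=\omega^2$, so that $ab=\omega q$. Multiplying \eqref{eq:XfI} by $c^{-i}$ and summing gives $\sum c^{-i}X_if=0$. This says that $(1-abx)f(x)=f(px)$, and hence $W_{3m}=1/(p;p)_m$. By \eqref{eq:qbin}, the left side of \eqref{eq:almostI} equals $(\omega^2q^2;p)_\infty/(\omega q;p)_\infty$.

On the right side, note that $\Omega(z)=(\omega z,\omega^2z;p)_\infty$. The denominator is thus
\[
(\omega qa,\omega q^2b,\omega^2qa,\omega^2q^2b;p)_\infty=\Omega(qa,q^2b).
\]
What remains is $S(1,2)$ times
\begin{equation}\label{eq:Omega}
\Omega(\omega q,\omega q^2)=(q,q^2,\omega^2q,\omega^2q^2;p)_\infty.
\end{equation}
Consequently
\[
S(1,2)=\frac1{(q,\omega q,\omega^2q,q^2;p)_\infty}=\frac1{(q^3;q^9)_\infty(q^2;q^3)_\infty}=\Omega(q^2,q^3).
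\]
This proves \eqref{eq:I}, together with its limiting case \eqref{eq:KR4}.\qed

\section{The second family}

We keep $k=3$, use the transpose of \eqref{eq:block}, and take $z=c$. By conjugation of partitions, $F_{\ell,0}=W'_\ell$. We have
\[
(z_0,z_1,z_2)=(c,\,qa,\,q^2b),\qquad r_1=ac^2,\qquad r_1r_2=qbc^2.
\]
Throughout this section $t:=1/(ab)=c/q$.

\subsection{The cyclic system}

Let $a,b$ be generic. Regard $A_j,B_j,C_j$ as elements of $\V_c$, and put
\begin{align*}
(g_0,g_1,g_2)&=(A_1,\ -A_0,\ cxC_0),\\
(g'_0,g'_1,g'_2)&=X_1(acxC_2,\ -acxC_1,\ qxB_1),\\
(h_0,h_1,h_2)&=X_1(qxB_0,\ qbxB_2,\ A_2).
\end{align*}
With the abbreviation $g''_i:=-X_ih_i$, the equations \eqref{eq:nine} become
\begin{equation}\label{eq:sysII}
\begin{gathered}
h_{i+1}=X_ig_{i-1}+g'_i,\qquad h_{i-1}=abX_ig_{i+1}+bg'_i,\\
\textstyle\sum g_i=\sum g'_i=\sum g''_i=0.
\end{gathered}
\end{equation}
For $i=0,1,2$ the first relation is $(\mathrm C_2),(\mathrm A_1),(\mathrm B_0)$ and the second is $(\mathrm A_2),(\mathrm C_0),(\mathrm B_1)$. The three sums are $(\mathrm A_0),(\mathrm C_1),(\mathrm B_2)$.

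For any solution of \eqref{eq:sysII}, define
\[
h:=\sum X_ig_{i-1},\qquad h':=\sum X_ig'_{i-1},\qquad h'':=\sum X_ig''_{i-1}.
\]
Summing the first two relations over $i$ gives
\begin{equation}\label{eq:sums}
h=\sum h_i,\qquad \sum X_ig_{i+1}=th,\qquad \sum X_ig_i=-(1+t)h.
\end{equation}

\begin{lemma}\label{le:II}
Take any solution of \eqref{eq:sysII}, with the $g_i$ in any one of our spaces.
\begin{enumerate}
\item[(i)] \textup{(Shift.)} For the parameters $(b,c,a)$ there is a solution in which $(g,g',g'')$ is replaced by $(g',g'',qDg)$, and hence $(h,h',h'')$ by $(h',h'',qDh)$.
\item[(ii)] \textup{(Reflection.)} For the parameters $(t,b,qa)$ there is a solution with $\tilde h=h$, $\tilde h''=h''$ and
\begin{equation}\label{eq:keyII}
(q-t)\frac{[t]}t\,\tilde h'-(q-a)\frac{[a]}a\,h'=q(a-t)\,\sigma h.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\hat h_{i+1}=-X_iX_{i-1}g_{i+1}$. Applying $X_i$ to the first relation of \eqref{eq:sysII} at $i-1$, and to the second at $i+1$, gives
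\[
\hat h_{i+1}=X_ig'_{i-1}+g''_i,\qquad
\hat h_{i-1}=-qX_iX_{i+1}g_{i-1}=bcX_ig'_{i+1}+cg''_i.
\]
Also $-X_i\hat h_i=qDg_i$, and these three functions sum to zero.

(ii) Keep the $h_i$, and put $e_i=g_{i-1}-ag_{i+1}$. Since $t^3\ne1$, there are unique $\tilde g_i$ with $\tilde g_{i-1}-t\tilde g_{i+1}=e_i$, and they sum to zero. Put $\tilde g'_i=h_{i+1}-X_i\tilde g_{i-1}$. For the old and the new parameters alike, the second relation of \eqref{eq:sysII} then says $h_{i+1}-h_{i-1}/b=X_ie_i$.

We still need $\sum\tilde g'_i=0$, that is, $\tilde h=h$. Let $P=\sum X_i\tilde g_{i+1}$. Computing $\sum X_ie_i$ and $-\sum X_ie_{i+1}$ in two ways, with the help of \eqref{eq:sums}, we find
\[
\tilde h-tP=(1-at)h,\qquad (1+t)\tilde h+P=(1+t+a)h.
\]
Hence $[t]\tilde h=[t]h$, as required.

To prove \eqref{eq:keyII}, put $K_\pm=\sum X_{i\pm1}h_i$. Since $\sum X_ih_i=0$, we have $K_++K_-=\sigma h$. For the shifted solution, \eqref{eq:sums} gives $h'=\sum\hat h_i$ and $\sum X_ig'_{i+1}=(a/q)h'$. Therefore
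\begin{align*}
\sum X_{i+1}X_ig_{i-1}&=-h',\\
\sum X_{i+1}X_ig_i&=q\sum X_i(h_{i-1}-g'_{i+1})=qK_+-ah',\\
\sum X_{i+1}X_ig_{i+1}&=\sum X_{i+1}(th_{i-1}-g'_i/a)=tK_--h'/a.
\end{align*}
The left sides add up to zero, so $[a]h'/a=qK_++tK_-$. The reflection fixes $K_\pm$ and exchanges $a$ with $t$, so also $[t]\tilde h'/t=qK_++aK_-$. These two equations imply \eqref{eq:keyII}.
\end{proof}

\subsection{A first-order recurrence}

The reflection followed by the shift now takes the standard solution for $\ba$ to a nonzero solution for $\tau\ba$, with its $g_i$ in $\V_{c/q}$. As before, uniqueness gives
\[
\tilde h'_\ba\propto h_{\tau\ba},\qquad h''_\ba\propto h'_{\tau\ba},\qquad xh_\ba\propto h''_{\tau\ba},
\]
and so $h'_\ba\propto xh_{\tau^{-2}\ba}$. Here $h(0)=1$. From \eqref{eq:F} we compute
\[
F_{1,1}=\frac{a[c]}{1-ac^2},\qquad F_{2,2}=\frac{qb\,[c]\,(1+ac+qc)}{(1-ac^2)(1-qbc^2)}.
\]
Thus the coefficient of $x$ in $h'$ is
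\[
\frac{ac}{q^2}F_{2,2}-cF_{1,1}=\frac{[c]\,[qc]}{(1-ac^2)(1-qbc^2)}.
\]
Write \eqref{eq:keyII} at $\tau^{-1}\ba=(b/q,a,qc)$, and find the coefficient of $h_\ba$ by setting $x=0$. This gives
\[
(1-t)h_\ba-(1-b/q^2)\Lambda\,xh_{\tau^{-3}\ba}=\sigma h_{\tau^{-1}\ba},
\]
where now
\[
\Lambda=\frac{[ac]\,[qc]\,[q^2c]}{(1-ac^2)(1-qbc^2)(1-q^3ac^2)}.
\]
Put $\alpha=1/a$ and $\beta=1/b$. For $|t|=|\alpha\beta|<1$, define
\[
\Phi(\alpha,\beta):=\tfrac13(t,a,qb;p)_\infty\,\phi_t(h_\ba).
\]
Since $\tau^{-3}\ba=(b/q^2,a/q,q^3c)$, Lemma \ref{le:tel} yields
\begin{equation}\label{eq:PhirecII}
\Phi(\alpha,\beta)=\Lambda\,\Phi(q^2\beta,q\alpha).
\end{equation}

There is a shorter formula for $\Phi$. The matrix $s_{ij}=\phi_t(X_ig_j)$ has zero row sums by \eqref{eq:sysII}, and zero column sums by Lemma \ref{le:tel}. Hence $s_{10}-s_{01}=s_{21}-s_{12}=s_{02}-s_{20}$. By \eqref{eq:sums}, these three numbers add up to $(1-t)\phi_t(h)$. It follows that
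\begin{equation}\label{eq:u}
\Phi=(pt,a,qb;p)_\infty\,\phi_t(u),\qquad u(x):=A_1(x/q)-tA_3(x/q).
\end{equation}

\begin{lemma}\label{le:limII}
The function $\Phi$ extends holomorphically to a neighbourhood of the origin, and $\Phi(0,0)=S(1,4)+qS(2,4)$.
\end{lemma}

\begin{proof}
Let $\by(x)=(ax,qbx,ptx;p)_\infty\bv_1(x/q)$. By \eqref{eq:transfer},
\[
\by(x)=
\begin{pmatrix}1&q\beta x&qx\\1&c&qx\\1&c&q\alpha\end{pmatrix}
\begin{pmatrix}1&q^2x&q^2x\\1&q\beta&q^2x\\1&q\beta&q\beta\end{pmatrix}
\begin{pmatrix}1&q^3\beta x&q^3x\\\alpha&1&q^3\alpha x\\c\alpha&c&q\alpha\end{pmatrix}\by(px),
\]
where $c=q\alpha\beta$. Let $y$ be the first entry of $\by$. Let $y^*$ be the first entry of the rightmost matrix applied to $\by(px)$, so that $y^*=(pax,pqbx,ptx;p)_\infty A_3(x/q)$. Then \eqref{eq:u} reads
\begin{multline*}
\Phi=\sum_{n\ge0}\frac{(pt;p)_n}{(p;p)_n}\Big(y(p^n)-(\alpha-q^{3n})(\beta-q^{3n+1})y^*(p^n)\Big)\\
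\times\prod_{j=0}^{n-1}(\alpha-q^{3j})(\beta-q^{3j+1}).
\end{multline*}
This is holomorphic near the origin by Lemma \ref{le:matrix}. At $\alpha=\beta=0$, in the notation \eqref{eq:G}, the matrices act by
\[
(G_3,G_3,G_4)\mapsto(G_2,G_3,0)\mapsto(G_1,G_2,G_2)\mapsto(G_0,G_0,G_1).
\]
So $y=G_0$ and $y^*=G_2$ there, and $\Phi(0,0)=S(0,-2)-qS(2,4)$. Shifting a summation index in $S$ shows that
\begin{align*}
S(i,j)&=S(i+1,j)+q^{i+1}S(i+2,j+3)\\
&=S(i,j+3)+q^{j+3}S(i+3,j+6).
\end{align*}
These relations give
\begin{align*}
S(0,-2)-qS(2,4)&=S(0,1)-q^4S(4,7)\\
&=S(1,1)+qS(2,4)-q^4S(4,7)=S(1,4)+qS(2,4).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{th:II}}

Let $M$ denote the left side of \eqref{eq:II}. Since $F_{\ell,1}=W'_\ell-W'_{\ell-1}$ and $F_{3m,3}=p^mW'_{3m}$, we have
\[
u=1-t+\sum_{m\ge1}\big((1-tp^m)W'_{3m}-W'_{3m-1}\big)(tx)^m.
\]
Let $\mathcal D$ be the set of $(a,b)\in(\mathbb C^\times)^2$ for which $a$, $qb$, $pt$, $r_1$ and $r_1r_2$ have modulus less than $1$. This set is logarithmically convex, hence connected. It contains all points with $|a|,|b|<1$ and $|c|\le1$. It also contains points with $|t|<1$, such as those with $|a|=|q|^{1/4}$ and $|b|=|q|^{-1/2}$.

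By Lemma \ref{le:matrix}, $u$ is jointly holomorphic for $(a,b)\in\mathcal D$ and $|x|\le1$. Hence $M$ is holomorphic on $\mathcal D$. At generic points of $\mathcal D$ with $|t|<1$, equations \eqref{eq:phi-coeff} and \eqref{eq:u} give $M=\Phi/(a,qb;p)_\infty$. Iterating \eqref{eq:PhirecII}, we obtain at those points, and therefore on all of $\mathcal D$,
\begin{equation}\label{eq:almostII}
M=\Phi(0,0)\,\frac{\Omega(ac,qbc,qc,q^2c)}{(ac^2,qbc^2,a,qb;p)_\infty}.
\end{equation}

Now take $c=\omega$. Substitution shows that \eqref{eq:nine} is solved by
\begin{gather*}
A_0=B_0=C_0=\frac1{(cx;p)_\infty},\qquad A_1=A_2=A_3=\frac1{(pcx;p)_\infty},\\
B_2=-aA_3,\qquad B_1=C_1=C_2=0.
\end{gather*}
By Lemma \ref{le:matrix} this is the standard solution. Thus $u=(1-t)/(ptx;p)_\infty$, and
\[
M=\sum_{m\ge0}\frac{(t;p)_m}{(p;p)_m}(pt)^m=\frac{(\omega^2q;p)_\infty}{(\omega q^2;p)_\infty}.
\]
The right side of \eqref{eq:almostII} reduces to $\Phi(0,0)\,\Omega(\omega q,\omega q^2)$. By \eqref{eq:Omega},
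\[
\Phi(0,0)=\frac1{(q,q^2,\omega q^2,\omega^2q^2;p)_\infty}=\Omega(q,q^3).
\]
This proves \eqref{eq:II}. By Lemma \ref{le:limII}, its limiting case is \eqref{eq:KR5}.\qed

\section{The identity modulo 16}

In this section $k=4$, so $p=q^4$ and $Q=q^2$. There is one free parameter $a$, which we first take generic, and $c:=q/a$.

\subsection{The cyclic system}

Consider the equations
\begin{equation}\label{eq:sysIII}
X_if=f'+U_i-cU_{i-1},\qquad qX_iU_{i+1}=X_{i+1}U_{i-1}\qquad(i\bmod4).
\end{equation}

\begin{lemma}\label{le:III}
Take any solution of \eqref{eq:sysIII}.
\begin{enumerate}
\item[(i)] \textup{(Shift.)} With $q/c$ in place of $c$, there is a solution in which $(f,f')$ is replaced by $(f',Df)$.
\item[(ii)] \textup{(Reflection.)} Put $\tilde c=1/(qc)$ and $\mu=c(\tilde c-c)/[c]_4$. With $\tilde c$ in place of $c$, there is a solution for which $\tilde f\propto f$ and \eqref{eq:key} holds.
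\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\hat U_i=cX_iU_{i+1}$. Then
\begin{gather*}
X_if'=X_i(X_{i+2}f+cU_{i+1}-U_{i+2})=Df+\hat U_i-(q/c)\hat U_{i-1},\\
qX_i\hat U_{i+1}=cDU_i=X_{i+1}\hat U_{i-1}.
\end{gather*}

(ii) Put $\tilde U_i=U_i-\mu(qX_i+X_{i+1})f$ and
\[
\tilde f=\big(1+\mu(1+c+\tilde c-q)\big)f=\frac{qc^2[\tilde c]_4}{[c]_4}f.
\]
The second relation of \eqref{eq:sysIII} is preserved, since \eqref{eq:comm} gives
\[
qX_i(qX_{i+1}+X_{i+2})=X_{i+1}(qX_{i-1}+X_i).
\]
Using the first relation three times, we find
\begin{align*}
X_i\tilde f-\tilde U_i+\tilde c\,\tilde U_{i-1}
&=\Big(\mu X_{i+1}+(1+\mu+\mu c)X_i-\frac\mu cX_{i-1}\Big)f-U_i+\tilde c\,U_{i-1}\\
&=\Big(1+2\mu+\mu c-\frac\mu c\Big)f'+\mu\sum_jU_j.
\end{align*}
This is independent of $i$, and we call it $\tilde f'$. Since $\sigma f=4f'+(1-c)\sum U_j$, eliminating $\sum U_j$ gives \eqref{eq:key}.
\end{proof}

We next solve \eqref{eq:sysIII} with $f\in\V_{qa}$. The second relation amounts to
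\[
U_2(x)=-qxU_0(x),\qquad U_3(x)=-U_1(px)/(qc).
\]
Put $\bu=(u_1,u_2)=(X_1f,\ cU_1/x)$ and $\bv=(v_1,v_2)=(-cU_0,\ f'/(qx))$. The first relation is then equivalent to
\begin{align*}
u_1&=v_1+qxv_2+axu_2/q,& v_1&=u_1(px)+q^3xu_2(px)+q^2xv_2/a,\\
u_2&=u_1+av_1+qv_2,& v_2&=v_1+au_1(px)+a^2u_2(px).
\end{align*}
In matrix form, $(1-ax/q)\bu=N_0\bv$ and $(1-q^2x/a)\bv=N_1\bu(px)$, where
\[
N_0=\begin{pmatrix}1+a^2x/q&(a+q)x\\1+a&q+qx\end{pmatrix},\qquad
N_1=\begin{pmatrix}1+q^2x&(a+q)q^2x\\1+a&a^2+q^3x\end{pmatrix}.
\]
Lemma \ref{le:matrix} applies to $\by(x)=N_0N_1\by(px)$, with $\rho_1=qa^2$. Let $y$ be the first entry of the normalized solution. We conclude that \eqref{eq:sysIII} has, up to a constant factor, a unique solution with $f\in\V_{qa}$. For this solution,
\[
f_a(x)=\frac{y(q^2x)}{(qax,q^4x/a;p)_\infty},\qquad f'_a(x)=\frac{q[a]_4}{1-qa^2}\,x+O(x^2).
\]

\subsection{A first-order recurrence}

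The reflection followed by the shift replaces $a$ by $a/q^2$. By uniqueness, $\tilde f'_a\propto f_{a/q^2}$ and $f'_a\propto xf_{q^2a}$. Write \eqref{eq:key} with $q^2a$ in place of $a$, so that $\tilde c=a$ and $\mu=-qa(1-qa^2)/[qa]_4$. Exactly as for \eqref{eq:recI}, we get
\[
(1-qa)f_a-(1-1/a)\Lambda\,xf_{q^4a}=\sigma f_{q^2a},\qquad
\Lambda=\frac{[qa]_4\,[q^2a]_4}{(1-qa^2)(1-q^5a^2)}.
\]
Define $\Phi(a):=(qa,q^4/a;p)_\infty\,\phi_{qa}(f_a)$. Explicitly,
\begin{equation}\label{eq:Phi3}
\Phi(a)=\sum_{n\ge0}\frac{(q^2,qa;q^4)_n}{(q^4;q^4)_n}\,y(q^{4n+2})\prod_{j=0}^{n-1}(qa-q^{4j+5}),
\end{equation}
which is holomorphic for $|a|<1$. Lemma \ref{le:tel} gives $\Phi(a)=\Lambda\,\Phi(q^4a)$. Hence, for all $|a|<1$,
\begin{equation}\label{eq:prod3}
\Phi(a)=\Phi(0)\,\frac{\Omega_4(qa,q^2a)}{(qa^2;q^4)_\infty}.
\end{equation}

\subsection{Proof of Theorem \ref{th:III}}

We evaluate $\Phi$ at $a=0$ and at $a=-q$. Put
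\[
H(x):=\sum_{m\ge0}\frac{q^{m^2}(-q;q^2)_m}{(q^2;q^2)_m}x^m,\qquad H_j:=H(q^{2j}x).
\]
Comparing coefficients shows that $H_0=(1+qx)H_1+q^2xH_2$. So at $a=0$ the matrices $N_1$ and $N_0$ act by
\[
(H_2,\,H_2+qH_3)\mapsto(H_1+q^2xH_2,\,H_1)\mapsto(H_0,\,H_0+qH_1).
\]
Thus $y=H$ at $a=0$, and \eqref{eq:Phi3} shows that $\Phi(0)$ is the left side of \eqref{eq:III}.

At $a=-q$ we have $c=-1$, and the first relation of \eqref{eq:sysIII} gives $\sum(-1)^iX_if=0$. This says that $(1+q^2x)f(x)=(1+q^4x)f(px)$, so
\[
f_{-q}(x)=\frac{(-q^4x;q^4)_\infty}{(-q^2x;q^4)_\infty}.
\]
By \eqref{eq:qbin},
\[
\Phi(-q)=(-q^3,-q^4;q^4)_\infty\sum_{n\ge0}\frac{(q^4;q^8)_n}{(q^8;q^8)_n}(-q^2)^n
=(-q^3,-q^4;q^4)_\infty\frac{(-q^6;q^8)_\infty}{(-q^2;q^8)_\infty}.
\]
On the other hand, $\Omega_4(z)=(-z;q^4)_\infty(-z^2;q^8)_\infty$, so \eqref{eq:prod3} gives
\[
\Phi(-q)=\Phi(0)\,(q^2;q^4)_\infty(-q^4,-q^6;q^8)_\infty.
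\]
Since $1/(q^2;q^4)_\infty=(-q^2;q^2)_\infty$, we arrive at
\[
\Phi(0)=(-q^3,-q^4;q^4)_\infty(-q^6,-q^8;q^8)_\infty=\Omega_4(q^3,q^4).
\]
This is the right side of \eqref{eq:III}.\qed

\section{Conclusion}

The identities \eqref{eq:KR4} and \eqref{eq:KR5} thus have an explanation of the same type as the older asymmetric identities. They lie in families governed by a first-order recurrence. The parameters are hard to see in the double sum $S(i,j)$, because what they deform is the recurrence of the inner Rogers--Ramanujan series $G$.

Two ideas from other subjects guided the construction, although no result about them is used above. Rotations of order $3$, $4$ and $6$ of a quantum torus underlie the generalized double affine Hecke algebras of P.~Etingof, A.~Oblomkov and E.~Rains \cite{EOR}. Our reflections are modelled on the exchange of adjacent factors in a product of cyclic bidiagonal matrices, the geometric $R$-matrix; see T.~Lam and P.~Pylyavskyy \cite{LP}.

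Our method does not give parameters for the three symmetric Kanade--Russell identities. A symmetry of order three appears to be present there as well, since the cubic form in Mizuno's proof \cite{Miz} splits into three conjugate linear factors. It would also be interesting to find difference conditions for the partitions counted by \eqref{eq:III}, and to know whether the rotation of order six leads to an identity modulo $36$.

\end{document}
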